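# A subquadratic vertex kernel for Minimum Fill-In

Claude

*Autonomous unpublished manuscript*

**Abstract.** Minimum Fill-In asks whether a graph can be made chordal by adding at most $k$ edges. The best known kernel, from 1998, has $O(k^2)$ vertices. We give a deterministic kernel with $O(k^{4/3})$ vertices. We also show that any $\alpha$-approximation algorithm for the problem yields a kernel with $O(\alpha k)$ vertices.

## 1. Introduction

Minimum Fill-In, also called Chordal Completion, models sparse Gaussian elimination. It is NP-complete [14] and is a central edge modification problem; see the survey [5].

**Previous results.** Kaplan, Shamir and Tarjan [8] gave a kernel with $O(k^3)$ vertices. Natanzon, Shamir and Sharan [11] improved this to $2k^2+4k$. Their kernel is the first step of the subexponential algorithm of Fomin and Villanger [7], and it is still the bound quoted in the recent work on Interval Completion [12]. Kratsch [10] announced a version with $O(k^2)$ vertices and $O(k^3)$ edges.

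To our knowledge, subquadratic bounds were known only for restricted inputs. Fomin, Philip and Villanger [6] obtained $O(k)$ for planar graphs, and $O(k^{3/2})$ for graphs that exclude a fixed minor or have bounded degeneracy.

**New results.** We break the quadratic bound on all graphs.

**Theorem 1.** There is a deterministic polynomial-time algorithm that maps an instance $(G,k)$ of Minimum Fill-In, with $k\ge1$, to an equivalent instance $(G',k')$ with $k'\le k$ and $|V(G')|\le 344\,k^{4/3}$.

In particular, the kernel has $O(k^{8/3})$ edges. We do not obtain a linear kernel, but better approximation algorithms would lower the bound further.

**Theorem 2.** Let $\alpha\ge 1$ be a nondecreasing, polynomial-time computable function. Suppose a polynomial-time algorithm triangulates every graph of minimum fill-in $f$ with at most $\alpha(f)f$ added edges. Then Minimum Fill-In has a kernel with at most $60\,\alpha(k)\,k$ vertices.

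**Method.** We adapt the Label-and-Reduce idea of Bathie, Bousquet and Pierron [1]. For split graphs, they label all but $O(k)$ vertices with their role in a solution. The labelled vertices then matter only as costs, and the labelled clique can be replaced by a small one with nested neighbourhoods.

Here a label assigns a vertex to a node of a rooted tree of separators, and again only $O(k)$ vertices stay unlabelled (Section 3). Our labels are tentative. We show that if there are too many labelled vertices, then some separator can safely be completed into a clique (Section 4). This bounds the number of non-neighbours of every vertex. A rule that makes neighbourhoods nested then bounds the whole graph (Section 5).

We also use several other known ideas: isolating $O(k)$ exceptional vertices [8], separators inside a vertex neighbourhood [2], crown decompositions [4], proving a separator safe by contraction [3], and Kelmans' transformation [9].

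## 2. Preliminaries

A *triangulation* of $G=(V,E)$ is a chordal supergraph $H$ on $V$. Its additional edges are *fill edges*, and their ends are *touched* by $H$. The minimum number of fill edges is $\operatorname{mf}(G)$.

Neighbourhoods without a subscript are taken in $G$. Two vertex sets are *apart* if they are disjoint and no edge of $G$ joins them. A *hole* is an induced cycle of length at least four.

We use four facts. The first two are standard.

**(F1)** Chordality is preserved by taking induced subgraphs, by contracting edges, and by making a vertex adjacent to all others.

**(F2)** If the common vertices of two chordal graphs form a clique in both, then their union is chordal.

**(F3)** Let $H$ be chordal, let $C$ be connected in $H$, and let $x,y\in N_H(C)$ be distinct and non-adjacent in $H$. Then every common $H$-neighbour $b\notin C$ of $x$ and $y$ has an $H$-neighbour in $C$.

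Otherwise $b$ and a shortest $x$–$y$ path with interior in $C$ form a hole.

**(F4)** Let $uv$ be an edge of a chordal graph $H$, and let $C$ be a component of $H-(N_H[u]\cap N_H[v])$. Then one of $u,v$ has no $H$-neighbour in $C$, and $N_H(C)$ is a clique.

If both had neighbours in $C$, a shortest path in $C$ from $N_H(u)$ to $N_H(v)$ would form a hole with $u$ and $v$. The second statement follows from (F3), because $u$ and $v$ would both be common neighbours of a non-adjacent pair in $N_H(C)$.

## 3. Labelling

In Sections 3 and 4, fix a graph $G=(V,E)$ and a root $r\in V$. Put $f=\operatorname{mf}(G)$ and $W=V\setminus N[r]$.

For $b\in W$, let $C_b$ be the component of $G-N[b]$ containing $r$. The *pocket* $D_b$ is the component of $G-N[C_b]$ containing $b$. Then $D_b\subseteq W$ and
$$N(D_b)=N(C_b)\subseteq N(b).$$
The set $N(D_b)$ separates $b$ from $r$.

**Lemma 3.** Let $b,c\in W$, and let $H$ be a triangulation of $G$.

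* (a) If $c\in D_b$, then $D_c\subseteq D_b$.
* (b) If $N(D_b)$ is not a clique of $H$, then $b$ has a fill edge to a vertex outside $N[D_b]$.
* (c) If $H$ touches neither $b$ nor $c$, then $D_b$ and $D_c$ are nested or apart.

*Proof.* If $C_b\subseteq C_c$, then $D_c$ is a connected subset of $G-N[C_b]$. It is therefore contained in $D_b$ or apart from it. This applies whenever $c\notin N[C_b]$, which proves (a). Part (b) is (F3) with $C=C_b$.

For (c), we are done if $c\notin N[C_b]$. Suppose $c\in N(C_b)$. By (b), $N(C_b)$ is a clique of $H$. Since $c$ is untouched, $N(C_b)\subseteq N[c]$. Hence $C_c\subseteq C_b$, and we are done again.

By symmetry, the remaining case is $c\in C_b$ and $b\in C_c$. Then $N(C_b)\subseteq N(b)\subseteq N[C_c]$, so $D_c$ avoids $N(C_b)$. Thus $D_c\subseteq C_b$, which is apart from $D_b$. ∎

A *labelling* is a pair $(\mathcal D,X)$ such that:

* $\mathcal D$ is a family of pockets, any two of which are nested or apart;
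* $X\subseteq W$, and $D_b\in\mathcal D$ for every $b\in X$.

The vertices of $X$ are the labelled vertices. The *children* of $D\in\mathcal D$ are the maximal members properly contained in $D$. Let $L_D$ be $D$ minus its children. The sets $L_D$ are pairwise disjoint. Let $M(D)$ be the set of non-edges of $G$ inside $N(D)$, and put
$$Y=\bigcup_{D\in\mathcal D}M(D),\qquad a_D=|L_D\setminus X|.$$

We will use two observations repeatedly.

* For $D,D'\in\mathcal D$, the set $N(D')$ can meet $D$ only if $D'\subsetneq D$.
* If $b\in L_D\cap X$, then $D_b=D$ by Lemma 3(a). So $b$ is adjacent to all of $N(D)$.

**Lemma 4.** In polynomial time one can compute a labelling with $|W\setminus X|\le 9f$, together with pairwise disjoint three-element sets $Q_e\subseteq W\setminus X$ for $e\in Y$, such that every $u\in Q_e$ satisfies the following.

* The vertex $u$ is adjacent to both ends of $e$.
* The vertex $u$ lies in $L_{h(u)}$ for some $h(u)\in\mathcal D$ that is inclusion-minimal among the members $D$ with $e\in M(D)$.

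*Proof.* Say that two vertices of $W$ conflict if their pockets are neither nested nor apart. Remove the ends of a maximal matching of conflicts, and call the remaining set $B$. A minimum triangulation touches at most $2f$ vertices, and by Lemma 3(c) these cover all conflicts. Hence $|W\setminus B|\le4f$.

Create three *slots* for each non-edge of $G$. Join $b\in B$ to all slots of the pairs in $M(D_b)$. Scan $B$ in order of nondecreasing $|D_b|$, starting with $Q=X=\emptyset$. Put $b$ into $Q$ if $Q\cup\{b\}$ can be matched into the slots, and into $X$ otherwise. At the end, fix a matching of $Q$ into the slots.

By Lemma 3(b), a vertex untouched by a minimum triangulation is joined only to slots of its fill edges. So $|Q|\le 2f+3f$, and $|W\setminus X|\le9f$.

Let $b_1,\dots,b_t$ be the vertices of $X$ in scan order. When $b_i$ is rejected, the matching algorithm finds a Hall violator. This is a set $\Gamma_i$, consisting of $b_i$ and earlier vertices of $Q$, that is joined to at most $|\Gamma_i|-1$ slots. In the final matching, all these slots must be matched to vertices of $\Gamma_i\setminus\{b_i\}$.

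Put $B_i=\Gamma_1\cup\dots\cup\Gamma_i$. Let $\mathcal D_i$ consist of the maximal sets among $\{D_v:v\in B_i\}$, and let $\mathcal D=\bigcup_i\mathcal D_i$. Since $b_i$ is the last vertex of $B_i$, we have $D_{b_i}\in\mathcal D_i$. So $(\mathcal D,X)$ is a labelling. The members of $\mathcal D_i$ are pairwise apart, and each is contained in a member of $\mathcal D_j$ for every $j\ge i$.

Let $e\in Y$, and let $i$ be least such that $e\in M(D_v)$ for some $v\in B_i$. The three slots of $e$ are matched to vertices of $B_i\cap Q$. Let $Q_e$ consist of these vertices. They are adjacent to both ends of $e$, and the sets $Q_e$ are pairwise disjoint.

Since $e\in Y$, we have $e\in M(D)$ for some $D\in\mathcal D_j$, and necessarily $j\ge i$. So the ends of $e$ lie in no member of $\mathcal D_j$, and hence in no member of $\mathcal D_i$. For $u\in Q_e$, let $h(u)$ be the member of $\mathcal D_i$ containing $u$. Then $e\in M(h(u))$.

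A member $D'\subsetneq h(u)$ of $\mathcal D$ belongs to some $\mathcal D_\ell$ with $\ell<i$, so $e\notin M(D')$. This proves the minimality of $h(u)$. It also shows that $u\notin D'$, since otherwise both ends of $e$ would lie in $N(D')$. Thus $u\in L_{h(u)}$. ∎

## 4. Finding a safe separator

**Proposition 5.** Given $G$, $r$ and $k\ge1$, a polynomial-time algorithm either returns a separator $S$ of $G$ or reports failure, with the following guarantees.

* If it returns $S$ and $f\le k$, then $S$ is a clique in some minimum triangulation of $G$.
* If it fails, then $|V\setminus N[r]|\le171\,f\,k^{1/3}$.

### 4.1 The algorithm

Compute the labelling of Lemma 4 and set
$$\omega_D=\min\{\lceil 30\,a_D^{3/2}\rceil,\;2k+1\}.$$
Form a bipartite graph between $X$ and the following *tokens*.

* Each $e\in Y$ has nine tokens, joined to every $b\in X$ with $e\in M(D_b)$.
* Each $D\in\mathcal D$ has $\omega_D$ tokens, joined to every $b\in X$ with $D\subseteq D_b$.

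Compute a maximum matching. If it covers $X$, report failure. In that case
$$|X|\le 9|Y|+\sum_{D\in\mathcal D}\omega_D. \tag{1}$$
Lemma 4 gives $3|Y|\le\sum_D a_D\le 9f$. Moreover,
$$\omega_D\le(31a_D^{3/2})^{2/3}(3k)^{1/3}\le15\,a_Dk^{1/3}.$$
Hence $|W|\le 9f+27f+135fk^{1/3}\le171fk^{1/3}$, as claimed.

Otherwise, let $\Gamma\ne\emptyset$ be the set of vertices of $X$ reachable by alternating paths from unmatched vertices of $X$. Every token joined to $\Gamma$ is matched to a vertex of $\Gamma$. Call the maximal sets among $\{D_b:b\in\Gamma\}$ the *tops*. They are pairwise apart. Return $S=N(T)$ for any top $T$.

Now assume $f\le k$, and fix a minimum triangulation $H$. We will build a triangulation with no more edges in which $N(T)$ is a clique for every top $T$. This construction belongs only to the analysis.

### 4.2 Pieces and crossing edges

Call $D\in\mathcal D$ *broken* if $N(D)$ is not a clique of $H$. Let $\mathcal T$ consist of the members $D$ that lie in a top $T$ and for which every member $D'$ with $D\subseteq D'\subseteq T$ is broken. Let $\mathcal T^+$ consist of the tops and the children of members of $\mathcal T$.

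Then $\mathcal T\subseteq\mathcal T^+$. The members of $\mathcal T^+\setminus\mathcal T$ are unbroken and are inclusion-minimal in $\mathcal T^+$.

Obtain $G^+$ from $G$ by making $N(D)$ a clique for every $D\in\mathcal T^+$. Define the *pieces*
$$V_0=V\setminus\bigcup_{T\text{ top}}T,\qquad
V_D=\begin{cases}N(D)\cup L_D& \text{if }D\in\mathcal T,\\ N[D]&\text{if }D\in\mathcal T^+\setminus\mathcal T.\end{cases}$$
For $D\in\mathcal T^+$, the pieces $V_{D'}$ with $D'\subseteq D$ lie inside $N[D]$, and all other pieces avoid $D$.

**Claim A.** Choose a triangulation of $G^+[Z]$ for each piece $Z$. Their union is a triangulation of $G^+$.

*Proof.* An edge of $G$ lies in $V_D$, where $D$ is a minimal member of $\mathcal T^+$ containing at least one of its ends. If there is no such member, it lies in $V_0$. Also $N(D)\subseteq V_D$. So the union contains $G^+$.

Add the pieces one at a time, starting with $V_0$ and taking parents before children. The piece $V_D$ meets the earlier pieces exactly in $N(D)$. This is a clique of $G^+$ contained in the parent's piece, or in $V_0$ if $D$ is a top. Now apply (F2). ∎

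Call an edge of $H$ *crossing* if, for some $D\in\mathcal T^+$, it joins $D$ to $V\setminus N[D]$. Let $R$ be the set of crossing edges. They are fill edges, and none lies inside a piece. So every union as in Claim A omits all of $R$. It suffices to find such a union with at most $|R|$ *new* edges, meaning edges not in $H$.

Let $P$ be the set of non-edges of $H$ that lie inside $N(T)$ for some top $T$.

**Claim B.** We have
$$9|P|+\sum_{D\in\mathcal T}\omega_D\le2|R|.$$

*Proof.* The tokens of the pairs in $P$ and of the members of $\mathcal T$ are joined to $\Gamma$. So they are matched to distinct vertices $b\in\Gamma$. We show that $D_b\in\mathcal T$ for each such $b$. By Lemma 3(b), each such $b$ is then an end of a crossing edge, and the claim follows.

If $b$ is matched to a token of $D\in\mathcal T$, then $D_b$ lies between $D$ and its top, so $D_b\in\mathcal T$.

If $b$ is matched to a token of $e\in P$, then both ends of $e$ are adjacent to $b$ and lie in no top. So $e\in M(D')$ for every member $D'$ between $D_b$ and its top. All these members are broken. ∎

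**Claim C.** We have
$$|E(G^+)\setminus E(H)|\le|P|+\tfrac13\sum_{D\in\mathcal T}a_D.$$

*Proof.* Let $e\in E(G^+)\setminus E(H)$ with $e\notin P$. Then $e\in M(D)$ for some $D\in\mathcal T$, and an end of $e$ lies in the top $T\supseteq D$. It suffices to show that $h(u)\in\mathcal T$ for all $u\in Q_e$. Each such $e$ then accounts for three of the vertices counted in the sum, and different pairs account for different vertices.

The set $N(h(u))$ meets $T$, so $h(u)\subsetneq T$. Consider a member $D'$ with $h(u)\subseteq D'\subseteq T$. If $D\subseteq D'$, then $D'$ is broken because $D\in\mathcal T$. Otherwise $D'$ avoids $N(D)$ and contains $u$. Then $e\in M(D')$, so again $D'$ is broken. ∎

### 4.3 Contracting into a piece

Let $Z$ be $V_0$ or a piece $V_D$ with $D\in\mathcal T$. Take a set $U\subseteq V\setminus Z$, and for each $u\in U$ a $G$-neighbour $x(u)\in Z$. In $H[Z\cup U]$, contract every edge $u\,x(u)$ onto $x(u)$. By (F1), the result is a chordal supergraph of $H[Z]$ on $Z$. We call this *contracting $U$ into $Z$*.

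**Claim D.** Every new edge created in this way is an edge of $G^+$ or is the image of a crossing edge.

*Proof.* Partition $V\setminus Z$ into *sides*, each with an *attachment* contained in $Z$.

* For $Z=V_0$, the sides are the tops $T$, with attachments $N(T)$.
* For $Z=V_D$, the sides are the children $D'$ of $D$, with attachments $N(D')$, and the set $V\setminus N[D]$, with attachment $N(D)$.

A non-crossing edge of $H$ with one end in a side has its other end in that side or in its attachment. In particular, $x(u)$ lies in the attachment of the side containing $u$. So the image of a non-crossing edge that meets $U$ lies inside one attachment. Every attachment is a clique of $G^+$. ∎

### 4.4 Triangulating the pieces

For $e\in P$, let $Q'_e\subseteq X$ be the nine vertices matched to the tokens of $e$. They lie in tops and are adjacent to both ends of $e$. All the sets $Q_e$ and $Q'_e$ are pairwise disjoint.

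Fix one end of each $e\in Y$, and let $x(u)$ be this end for all $u$ in $Q_e$ or $Q'_e$. Independently and uniformly at random, choose $u_e\in Q_e$ for each $e\in Y$, and $u'_e\in Q'_e$ for each $e\in P$. Contracting $u_e$ or $u'_e$ into a piece that contains both ends of $e$ creates the edge $e$.

**The piece $V_0$.** Contract $\{u'_e:e\in P\}$ into $V_0$. The edges of $G^+[V_0]$ missing from $H$ are exactly those of $P$. So the result triangulates $G^+[V_0]$.

**A piece $V_D$ with $D\in\mathcal T^+\setminus\mathcal T$.** Use $H[V_D]$. It contains $G^+[V_D]$, because $N(D)$ is a clique of $H$ and no edge of $E(G^+)\setminus E$ meets $D$.

**A piece $V_D$ with $D\in\mathcal T$.** Consider the edges $e$ of $G^+[V_D]$ missing from $H$. They all belong to $Y$. Contract into $V_D$ all the corresponding vertices $u_e$ that lie outside $V_D$. Call the resulting chordal graph $J$.

Suppose such an edge $e$ is still missing from $J$. Then $u_e\in V_D$. So $h(u_e)$ is neither apart from $D$ nor properly contained in $D$, and therefore $D\subseteq h(u_e)$. The ends of $e$ lie in $V_D$ but outside $h(u_e)$, so they lie in $N(D)$. By minimality, $h(u_e)=D$, and hence $u_e\in L_D\setminus X$.

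It follows that $J$ lacks at most $a_D$ edges of $G^+[V_D]$, all inside $N(D)$. Take a maximal matching of these missing edges, of size $\nu$. Since $J$ has no induced four-cycle, any two pairs of the matching are joined by a further missing edge. Therefore
$$\nu+\binom\nu2\le a_D,\qquad\text{so}\qquad\nu\le\sqrt{2a_D}.$$

Make the $2\nu$ matched vertices adjacent to all other vertices of $V_D$. By (F1) and the maximality of the matching, this gives a triangulation of $G^+[V_D]$. The vertices of $L_D\cap X$ are already adjacent to all of $N(D)$. So this step adds at most $2\nu a_D\le2\sqrt2\,a_D^{3/2}$ edges outside $G^+$.

### 4.5 Counting the new edges

Over all pieces together, a crossing edge $uv$ has at most three possible new images:

* $x(u)v$, which requires $u$ to be chosen;
* $u\,x(v)$, which requires $v$ to be chosen;
* $x(u)x(v)$, which requires both to be chosen.

A given vertex is chosen with probability at most $1/3$. Two given vertices are both chosen with probability at most $1/9$. So the expected number of new images of crossing edges is at most $\frac79|R|$.

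By Claims C and D, the expected total number of new edges is at most
$$\tfrac79|R|+|P|+\sum_{D\in\mathcal T}\left(\tfrac13a_D+2\sqrt2\,a_D^{3/2}\right)
\le\tfrac79|R|+|P|+\tfrac{10}{3}\sum_{D\in\mathcal T}a_D^{3/2}. \tag{2}$$

Since $|R|\le f\le k$, Claim B shows that no $D\in\mathcal T$ has $\omega_D=2k+1$. Hence $\omega_D\ge30a_D^{3/2}$ for all $D\in\mathcal T$. By Claim B again, the right side of (2) is at most $\frac79|R|+\frac29|R|=|R|$.

Some outcome therefore has at most $|R|$ new edges. By Claim A, it gives a minimum triangulation of $G$ that contains $G^+$. This proves Proposition 5. ∎

## 5. The kernel

Proposition 5 controls only non-neighbourhoods. The next lemma lets us control the rest of the graph. It plays the role of the unlabelling rule in [1].

**Lemma 6.** Let $uv\in E(G)$, let $K=N[u]\cap N[v]$, and let $Z$ be a union of components of $G-K$. Obtain $G'$ by exchanging the neighbourhoods of $u$ and $v$ within $Z$. Then $\operatorname{mf}(G')=\operatorname{mf}(G)$.

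*Proof.* The operation preserves $K$, the graph $G-K$ and the number of edges. Repeating it restores $G$. So it suffices to turn any triangulation $H$ of $G$ into a triangulation of $G'$ with no more edges.

Let $K^*=N_H[u]\cap N_H[v]\supseteq K$. The transposition $\tau$ of $u$ and $v$ is an automorphism of $H[K^*]$. Start with $H[K^*]$. For each component $C$ of $H-K^*$, add the two graphs
$$H[(C\setminus Z)\cup N_H(C)]\qquad\text{and}\qquad\tau\big(H[(C\cap Z)\cup N_H(C)]\big).$$
By (F4), they are attached along cliques. So the result is chordal by (F2), and it has at most $|E(H)|$ edges.

The result contains $G'$. Indeed, $G$ has no edges between $C\cap Z$ and $C\setminus Z$, the adjacencies of $u$ and $v$ to $Z\setminus K^*$ have been exchanged, and both $u$ and $v$ are adjacent to all of $Z\cap K^*$. ∎

### The rules

We maintain a budget $k$ and a list of graphs whose disjoint union is the current instance. Initially, and after every rule, we discard the chordal graphs. If the number of remaining graphs exceeds $k$, we output a trivial no-instance. Otherwise, if the list is empty, we output a trivial yes-instance.

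Repeatedly apply the first applicable rule to a graph $G$ of the list.

1. If a vertex is adjacent to all other vertices of $G$, delete it.
2. If $V(G)$ has a partition into a possibly empty clique $S$ and nonempty sets $A_1,A_2$ that are apart, replace $G$ by disjoint copies of $G[A_1\cup S]$ and $G[A_2\cup S]$.
3. Suppose $uv$ is an edge, $N[u]$ and $N[v]$ are incomparable, and no component of $G-(N[u]\cap N[v])$ contains neighbours of both $u$ and $v$. Replace every edge $vw$ with $w\notin N[u]$ by $uw$.
4. If Proposition 5 returns a separator $S$ for some root $r$, add one missing edge inside $S$ and decrease $k$ by one.

**Correctness.** Rule 1 preserves the total minimum fill-in by (F1), and Rule 2 does so by (F1) and (F2). Rule 3 is Lemma 6, with $Z$ the union of the components that contain a neighbour of $v$.

In Rule 4, a missing edge exists because Rule 2 does not apply. In a yes-instance we have $\operatorname{mf}(G)\le k$, so the added edge belongs to a minimum triangulation. A no-instance stays negative, because adding an edge lowers the minimum fill-in by at most one.

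**Running time.** A clique separator can be found in polynomial time if one exists [13]. So every rule takes polynomial time.

Let $n$ be the original number of vertices. We may assume $k<n^2$. The list holds at most $k$ graphs, each with at most $n$ vertices, and Rule 4 is used at most $k$ times. Each use of Rules 1–3, followed by discarding chordal graphs, lexicographically increases the triple
$$(\text{number of graphs},\ -\text{number of vertices},\ \text{sum of squared degrees}).$$
This triple takes polynomially many values. So the whole process takes polynomial time.

**Lemma 7.** Suppose Rules 1 and 3 do not apply to $G$, and $|V(G)\setminus N[r]|\le\beta$ for every vertex $r$. Then $|V(G)|\le2\operatorname{mf}(G)+2\beta$.

*Proof.* Let $U$ be the set of vertices untouched by a minimum triangulation $H$. It suffices to show that $|U|\le2\beta$, so assume $U\neq\emptyset$.

Let $u,v\in U$ be adjacent. Their neighbourhoods are the same in $G$ and $H$. By (F4), no component of $G-(N[u]\cap N[v])$ contains neighbours of both. Since Rule 3 does not apply, $N[u]$ and $N[v]$ are nested.

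Now choose $u\in U$ of maximum degree. Then $N[v]\subseteq N[u]$ for every $v\in U\cap N[u]$. Since Rule 1 does not apply, there is a vertex $r\notin N[u]$. No vertex of $U\cap N[u]$ lies in $N[r]$. Thus
$$U\subseteq(V(G)\setminus N[u])\cup(V(G)\setminus N[r]),$$
and $|U|\le 2\beta$. ∎

**Proof of Theorem 1.** Apply the rules exhaustively. Let $G_1,\dots,G_s$ be the final list and $k'\le k$ the final budget. Proposition 5 reports failure for every root of every $G_i$. So Lemma 7 gives
$$|V(G_i)|\le(2+342k^{1/3})\operatorname{mf}(G_i)\le344\,k^{1/3}\operatorname{mf}(G_i).$$
In a yes-instance $\sum_i\operatorname{mf}(G_i)\le k$, so there are at most $344k^{4/3}$ vertices in total. If there are more, output a trivial no-instance. Otherwise output the disjoint union of the $G_i$ with budget $k'$. ∎

## 6. Proof of Theorem 2

Only the subroutine in Rule 4 changes. Compute a triangulation $H^\circ$ of $G$ whose set $F$ of fill edges has size at most $\alpha(f)f$.

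Let $X$ be the set of vertices of $W$ untouched by $H^\circ$, and let $\mathcal D=\{D_b:b\in X\}$. By Lemma 3, this is a labelling and $Y\subseteq F$. Let $\omega_D$ be nine times the number of edges of $F$ with an end in $L_D$. Run the matching step of Section 4.1 with these data.

If it reports failure, then (1) gives
$$|W|\le2|F|+9|F|+18|F|=29|F|.$$

Otherwise, fix a minimum triangulation $H$ and define the pieces as before. Claims A, B and D still hold, since they use neither Lemma 4 nor the particular values of $\omega_D$. Treat $V_0$ and the pieces $V_D$ with $D\notin\mathcal T$ as in Section 4.4. For $D\in\mathcal T$, use $H^\circ[V_D]$, which contains $G^+[V_D]$ because $Y\subseteq F$.

A new edge created in $V_0$ belongs to $P$ or is the image of a crossing edge.

A new edge $e$ of $H^\circ[V_D]$ belongs to $F$. If $e$ has no end in the top $T\supseteq D$, then $e\in P$. Otherwise take an end of $e$ in $T$, and let $D'$ be the smallest member of $\mathcal D$ containing it. This end lies in $V_D$, so $D\subseteq D'\subseteq T$. Hence $D'\in\mathcal T$, and $e$ has an end in $L_{D'}$.

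By Claim B, the expected number of new edges is therefore at most
$$\tfrac79|R|+|P|+\tfrac19\sum_{D\in\mathcal T}\omega_D\le|R|.$$
So the returned separator is a clique in some minimum triangulation, and Rule 4 remains correct.

In a reduced yes-instance, Lemma 7 now gives
$$|V(G_i)|\le(2+58\alpha(k))\operatorname{mf}(G_i)\le 60\,\alpha(k)\operatorname{mf}(G_i).$$
Summing over $i$ and rejecting larger instances completes the proof. ∎

## References

1. G. Bathie, N. Bousquet, T. Pierron. (Sub)linear kernels for edge modification problems towards structured graph classes. IPEC 2021; arXiv:2105.09566.
2. A. Berry, J.-P. Bordat, P. Heggernes, G. Simonet, Y. Villanger. A wide-range algorithm for minimal triangulation from an arbitrary ordering. *J. Algorithms* 58, 2006.
3. H. L. Bodlaender, A. M. C. A. Koster. Safe separators for treewidth. *Discrete Math.* 306, 2006.
4. B. Chor, M. Fellows, D. Juedes. Linear kernels in linear time, or how to save $k$ colors in $O(n^2)$ steps. WG 2004.
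5. C. Crespelle, P. G. Drange, F. V. Fomin, P. A. Golovach. A survey of parameterized algorithms and the complexity of edge modification. *Comput. Sci. Rev.* 48, 2023.
6. F. V. Fomin, G. Philip, Y. Villanger. Minimum fill-in of sparse graphs: kernelization and approximation. *Algorithmica* 71, 2015.
7. F. V. Fomin, Y. Villanger. Subexponential parameterized algorithm for minimum fill-in. *SIAM J. Comput.* 42, 2013.
8. H. Kaplan, R. Shamir, R. E. Tarjan. Tractability of parameterized completion problems on chordal, strongly chordal, and proper interval graphs. *SIAM J. Comput.* 28, 1999.
9. A. K. Kelmans. On graphs with randomly deleted edges. *Acta Math. Acad. Sci. Hungar.* 37, 1981.
10. S. Kratsch. Kernelizations for Chordal Completion. Talk, Max-Planck-Institut für Informatik, January 2008.
11. A. Natanzon, R. Shamir, R. Sharan. A polynomial approximation algorithm for the minimum fill-in problem. STOC 1998; *SIAM J. Comput.* 30, 2000.
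12. Z. Sheng, T. Bai, M. Xiao. Polynomial kernels for interval completion. arXiv:2610.10319, 2026.
13. R. E. Tarjan. Decomposition by clique separators. *Discrete Math.* 55, 1985.
14. M. Yannakakis. Computing the minimum fill-in is NP-complete. *SIAM J. Algebraic Discrete Methods* 2, 1981.
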